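\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tE}{\tilde E}
\DeclareMathOperator{\Div}{Div}

\title[Exact rates for bipolar Euler-Poisson systems]{Exact rates in the zero-electron-mass and quasi-neutral limits\\ of bipolar Euler-Poisson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35Q31, 35Q35; Secondary: 35B25.}
\keywords{Bipolar Euler-Poisson, relative energy, Debye layer, compensated integrability}

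\begin{document}

\begin{abstract}
We study dissipative weak solutions of the bipolar Euler-Poisson equations in a bounded domain, as the mass ratio $\eps$ and the squared Debye length $\delta$ vanish. For well-prepared data we determine the order of the relative energy by matching upper and lower bounds. In the joint limit the order is $\eps^2+\delta^{3/2}$, or $\eps^2+\delta^2$ if there is no Debye layer; the known bound was $\eps+\delta$. In the zero-electron-mass limit it is $\eps^2$ or $\eps$, according to whether or not the limiting electron acceleration is a gradient. In the plane these results hold for all adiabatic exponents $\gamma\ge1$. In three dimensions the zero-electron-mass limit is obtained for $\gamma\ge5/4$ instead of $\gamma\geq 5/3$, and the exact rate of the joint limit for $\gamma\geq 11/8$. For solutions that conserve total momentum, the joint limit holds for all $\gamma\geq1$ in every dimension $d\geq2$.
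\end{abstract}

\maketitle

\section{Introduction}

A plasma of ions and electrons, with densities $\rho,n$, velocities $u,v$ and pressures $P_1,P_2$, is described by the bipolar Euler-Poisson equations
\begin{equation}\label{BEP}
\begin{split}
\partial_t\rho+\nabla\cdot(\rho u)&=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P_1(\rho)&=-\rho\nabla\phi,\\
\partial_t n+\nabla\cdot(nv)&=0,\\
\eps\big(\partial_t(nv)+\nabla\cdot(nv\otimes v)\big)+\nabla P_2(n)&=n\nabla\phi,\\
-\delta\Delta\phi&=\rho-n.
\end{split}
\end{equation}
We pose them for $0\le t\le T$ in a smooth, bounded, connected domain $\Omega\subset\R^d$, $d\ge2$, with $u\cdot\nu=v\cdot\nu=\nabla\phi\cdot\nu=0$ on $\partial\Omega$, where $\nu$ is the outer normal. The parameters $\eps,\delta\in(0,1]$ are the electron-to-ion mass ratio and the squared Debye length. Let $H_j$ be the internal energy associated with $P_j$. As $\eps\to0$, the formal limit is the adiabatic electron system
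\begin{equation}\label{AE}
\begin{split}
\partial_t\bar\rho+\nabla\cdot(\bar\rho\bar u)&=0,\\
\partial_t\bar u+(\bar u\cdot\nabla)\bar u&=-\nabla\big(H_1'(\bar\rho)+H_2'(\bar n)\big),\\
-\delta\Delta H_2'(\bar n)+\bar n&=\bar\rho,
\end{split}
\end{equation}
with $\bar u\cdot\nu=\nabla H_2'(\bar n)\cdot\nu=0$. If $\delta\to0$ as well, one arrives at the Euler equations
\begin{equation}\label{E}
\begin{split}
\partial_t\bar\rho+\nabla\cdot(\bar\rho\bar u)&=0,\\
\partial_t\bar u+(\bar u\cdot\nabla)\bar u&=-\nabla\big(H_1'(\bar\rho)+H_2'(\bar\rho)\big),
\end{split}
\end{equation}
with $\bar u\cdot\nu=0$.

For smooth solutions such limits are justified by asymptotic expansions. See \cite{GGPS,XZ} for the zero-electron-mass limit, and \cite{GHR,JL} for quasi-neutral limits with boundary layers. For weak solutions the closest work, and the basis of ours, is that of Alves and Tzavaras \cite{AT}. Suppose that $P_j(r)$ grows like $r^{\gamma_j}$, and put
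\[
\gamma=\min\{\gamma_1,\gamma_2\},\qquad\gamma^+=\max\{\gamma_1,\gamma_2\}.
\]
Let $\Phi$ be the relative energy between a weak solution of \eqref{BEP} and a strong solution of the limit system, and let $\Phi^*=\sup_{[0,T]}\Phi$. It is proved in \cite{AT} that $\Phi^*\lesssim\Phi(0)+\eps$ for the limit \eqref{AE} if $\gamma\ge2-\frac1d$, and that $\Phi^*\lesssim\Phi(0)+\eps+\delta$ for the limit \eqref{E} if $d\geq3$ and $\gamma\ge\frac{2d}{d+1}$. The restriction $\gamma\geq2-\frac1d$ also appears in the high-friction limit \cite{ATrelax,AH}. We know of no later improvement of the two estimates of \cite{AT}.

We improve both the rates and the range of exponents. The statements involve three numbers:
\[
\begin{array}{l|cc}
 & d=2 & d=3\\ \hline
\gamma_M=\frac{2d}{d+1}-\frac1d & 5/6 & 7/6\\[2pt]
\gamma_Z=\frac{2d-1}{d+1} & 1 & 5/4\\[2pt]
\gamma_Q=2-\frac{2d-1}{d^2-1} & 1 & 11/8
\end{array}
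\]
We consider weak solutions that conserve total momentum, in the sense of \eqref{M} below. This is no restriction when $\gamma\ge\gamma_M$ (Proposition \ref{propM}).
\begin{enumerate}[(1)]
\item The zero-electron-mass limit holds if $\gamma\ge\gamma_Z$, or if $\gamma^+\ge2-\frac1d$. The second condition covers monatomic ions with isothermal electrons in three dimensions. The rate is $\eps^2$ if the limiting electron acceleration is a gradient and $\eps$ if it is not, and both rates are optimal (Theorem \ref{thmZ}).
\item The joint limit holds for all $\gamma\ge1$, with $\Phi^*\lesssim\Phi(0)+\eps^2+\delta$. If $\gamma\ge\gamma_Q$ or $\gamma^+\ge2-\frac1d$, and $\bar\rho$ is smooth and not constant in space, then
\[
\eps^2+\omega\ \lesssim\ \Phi^*\ \lesssim\ \Phi(0)+\eps^2+\omega .
\]
Here $\omega=\delta^2$ if $\nabla\bar\rho\cdot\nu\equiv0$, and $\omega=\delta^{3/2}$ otherwise (Theorem \ref{thmQ}).
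\end{enumerate}
In the plane, therefore, both limits are settled for all $\gamma\geq1$, with exact rates and no additional hypothesis on the weak solution. For $d\ge3$ we do not prove that $\gamma_Z$ or $\gamma_Q$ is optimal, and we do not know whether \eqref{M} is automatic below $\gamma_M$. As in \cite{AT}, the existence of solutions is not addressed.

The better rates come from comparing the weak solution with a corrected state that solves the Poisson and continuity equations exactly. Its momentum errors are mostly gradients, and gradient errors can be integrated by parts in time. The price is a term in which the electric force on one species is paired with the drift between the two species. We control it by Serre's compensated integrability \cite{Serre}, applied to each species on its own time scale, and only on Whitney cubes where the relative energy is large.

Several ingredients are known. The use of the Maxwell stress in relative energy estimates appears in \cite{Brenier,LT,AT}, and that of correctors in \cite{Masmoudi}. The localization is the classical argument for reverse H\"older inequalities. Compensated integrability was applied to one-species Euler-Riesz systems in \cite{AGT}, where the force is the divergence of a positive tensor. We do not have this structure for two species, so we treat the force as a source and absorb it.

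Section \ref{secBEP} defines weak solutions and gives a general relative energy inequality. Section \ref{secZ} treats the zero-electron-mass limit and Section \ref{secQ} the joint limit.

\section{The bipolar Euler-Poisson system}\label{secBEP}

We write $(\rho_1,u_1,\mu_1,z_1)=(\rho,u,1,1)$, $(\rho_2,u_2,\mu_2,z_2)=(n,v,\eps,-1)$ and $f=\rho-n$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. A vector field $w$ is \emph{tangent} if $w\cdot\nu=0$ on $\partial\Omega$. We fix $\sigma\in C^\infty(\bar\Omega)$, positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. Constants implied by $\lesssim$ and $\asymp$ never depend on $\eps$, $\delta$ or the weak solution.

\subsection{Pressure and internal energy}
We assume that $P_j\in C([0,\infty))\cap C^2((0,\infty))$, $P_j(0)=0$, $P_j'>0$, and $P_j(r)\asymp r^{\gamma_j}$ for $r\ge1$, where $\gamma_j\ge1$. Up to normalization, this includes the pressures of \cite{AT}, and it also allows $P_j(r)=r$. Set $H_j(r)=r\int_1^rP_j(s)s^{-2}\,ds$, so that $rH_j''=P_j'$ and $rH_j'=H_j+P_j$. For a function $F$, let $F(r|\bar r)=F(r)-F(\bar r)-F'(\bar r)(r-\bar r)$.

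The function $H_j$ is continuous at $0$, strictly convex and superlinear, and $H_j(r)\gtrsim r^{\gamma_j}$ for large $r$. Hence, for $\bar r$ in a given compact subset of $(0,\infty)$, there is $K\ge1$ such that
\begin{equation}\label{H}
\begin{aligned}
&H_j(r|\bar r)\asymp|r-\bar r|^2&&\text{if }r\le K,\\
&H_j(r|\bar r)\asymp H_j(r)\gtrsim r^{\gamma_j}\ \text{ and }\ H_j(r|\bar r)>1&&\text{if }r>K.
\end{aligned}
\end{equation}
It follows that $|P_j(r|\bar r)|\lesssim H_j(r|\bar r)$ and that, for functions $r,\bar r,\chi$ on $\Omega$,
\begin{equation}\label{lin}
\io|r-\bar r||\chi|\lesssim\|\chi\|_2\Big(\io H_j(r|\bar r)\Big)^{1/2}+\|\chi\|_\infty\io H_j(r|\bar r).
\end{equation}

\subsection{Dissipative weak solutions}
A dissipative weak solution of \eqref{BEP} is a measurable tuple $(\rho,u,n,v,\phi)$, defined for every $t\in[0,T]$, with the following properties. We have $\rho_j\ge0$, $\phi(t)\in H^1(\Omega)$ and $\rho_j\nabla\phi\in L^1((0,T)\times\Omega)$. The energy
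\[
\mathcal E=\io\sum_j\big(\tfrac12\mu_j\rho_j|u_j|^2+H_j(\rho_j)\big)+\tfrac\delta2|\nabla\phi|^2
\]
satisfies $\mathcal E(t)\le\mathcal E(0)<\infty$. Finally, for every $t$, every Lipschitz $\chi$ and every Lipschitz tangent $w$,
\begin{align}
\io\rho_j\chi\,\Big|_0^t&=\int_0^t\!\io\rho_j(\partial_t\chi+u_j\cdot\nabla\chi),\label{W1}\\
\io\mu_j\rho_ju_j\cdot w\,\Big|_0^t&=\int_0^t\!\io\mu_j\rho_j\big(u_j\cdot\partial_tw+u_j\otimes u_j:\nabla w\big)+P_j(\rho_j)\nabla\cdot w-z_j\rho_j\nabla\phi\cdot w,\label{W2}\\
\delta\io\nabla\phi\cdot\nabla\chi&=\io f\chi .\label{W3}
\end{align}
The dissipative weak solutions of \cite{AT} have these properties.

Let $S(E)=E\otimes E-\frac12|E|^2\,\mathrm{Id}$ be the Maxwell stress. A solution \emph{conserves total momentum} if, for almost every $t$ and all Lipschitz tangent $w$,
\begin{equation}\label{M}
\io f\,\nabla\phi\cdot w=\delta\io S(\nabla\phi):\nabla w .
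\end{equation}
The sum of the two equations \eqref{W2} is then a conservation law.

Put $q=\frac{2d}{d+1}$. Its conjugate $q'=\frac{2d}{d-1}$ is also its Sobolev exponent. By $W^{2,q}$ regularity for the Neumann problem, any $\phi\in H^1(\Omega)$ solving \eqref{W3} with $f\in L^q(\Omega)$ satisfies
\begin{equation}\label{ell}
\|\nabla\phi\|_{q'}\lesssim\delta^{-1}\|f\|_q .
\end{equation}

\subsection{Compensated integrability}
We use the following inequality of Serre \cite[Theorem 2.3]{Serre}. Let $B\in L^1(\R^{1+d})$ be a compactly supported field of positive semi-definite symmetric matrices whose row-wise divergence is a finite measure. Then
\[
\int(\det B)^{1/d}\lesssim\|\Div B\|^{1+1/d},
\]
where $\|\cdot\|$ is the total variation. (Apply the cited theorem to mollifications of $B$ and use Fatou's lemma.) Let $B_0$ be the first row of $B$ and $B'$ the remaining rows. Applying the inequality to $\mathsf D B(s/\lambda,x)\mathsf D$, with $\mathsf D=\mathrm{diag}(\lambda,1,\dots,1)$ and $\lambda=\|\Div B'\|/\|\Div B_0\|$, gives
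\begin{equation}\label{serre}
\int(\det B)^{1/d}\lesssim\|\Div B_0\|^{1/d}\,\|\Div B'\| .
\end{equation}

Fix a species $j$ and a time $t\in(0,T]$. We regard the solution as a function of the rescaled time $s$, equal to time divided by $\sqrt{\mu_j}$, which ranges over $I=[0,t/\sqrt{\mu_j}]$. Set
\[
\A=\rho_j\,(1,\sqrt{\mu_j}\,u_j)\otimes(1,\sqrt{\mu_j}\,u_j)+\mathrm{diag}\big(0,P_j(\rho_j)\,\mathrm{Id}\big).
\]
This matrix is positive semi-definite, and $\det\A=\rho_jP_j(\rho_j)^d$.

\begin{lemma}\label{lemwall}
Let $0\le\zeta\in C_c^\infty(\R^{1+d})$ and
\[
N=\int_I\io(\zeta+|\nabla_{s,x}\zeta|)|\A|+\sum_{s\in\partial I}\io\zeta|\A|,\qquad F=\int_I\io\zeta\rho_j|\nabla\phi| .
\]
Then
\[
\int_I\io\zeta^{1+1/d}\rho_j^{1/d}P_j(\rho_j)\lesssim N^{1/d}(N+F).
\]
\end{lemma}

\begin{proof}
For Lipschitz $\xi=(\chi,w)$ on $I\times\bar\Omega$, let
\[
\mathcal R(\xi)=\int_I\io\big(\A:\nabla_{s,x}\xi-z_j\rho_j\nabla\phi\cdot w\big)-\io\A_0\cdot\xi\,\Big|_{\partial I},
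\]
where $\A_0$ is the first row of $\A$. Equations \eqref{W1} and \eqref{W2} say that $\mathcal R(\xi)=0$ if $w$ is tangent. Thus $\Lambda(\beta)=\mathcal R(0,-\beta\nabla\sigma)$ depends only on the values of $\beta$ on $I\times\partial\Omega$, and $\mathcal R(\xi)=\Lambda(-w\cdot\nabla\sigma)$.

Replace $\beta$ by $\beta(1-\sigma/h)_+$ and let $h\to0$. By dominated convergence, the only term left is the one in which the cutoff is differentiated:
\[
\Lambda(\beta)=\lim_{h\to0}\frac1h\int_I\int_{\{\sigma<h\}}\beta\big(\mu_j\rho_j(u_j\cdot\nabla\sigma)^2+P_j(\rho_j)\big).
\]
So $\Lambda$ is a positive functional, and
\[
|\mathcal R(\zeta\xi)|\lesssim\Lambda(\zeta)\sup|w|\lesssim(N+F)\sup|w|.
\]
Let $B$ be $\zeta\A$, extended by zero outside $I\times\Omega$. For smooth $\xi$,
\[
\int B:\nabla_{s,x}\xi=\mathcal R(\zeta\xi)+\int_I\io\big(z_j\zeta\rho_j\nabla\phi\cdot w-\xi\cdot\A\nabla_{s,x}\zeta\big)+\io\zeta\A_0\cdot\xi\,\Big|_{\partial I}.
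\]
Taking $w=0$ gives $\|\Div B_0\|\lesssim N$, and taking $\chi=0$ gives $\|\Div B'\|\lesssim N+F$. Now apply \eqref{serre}.
\end{proof}

\begin{proposition}\label{propM}
If $\gamma\ge\gamma_M$, every dissipative weak solution conserves total momentum.
\end{proposition}

\begin{proof}
Lemma \ref{lemwall}, with $\zeta=1$ on $I\times\bar\Omega$, gives $\rho_j\in L^{\gamma+1/d}((0,T)\times\Omega)$. Since $\gamma+\frac1d\ge q$, we have $f(t)\in L^q(\Omega)$ for almost every $t$. We then argue as in \cite{AT}. For smooth $f$ of mean zero, \eqref{M} follows from \eqref{W3} with $\chi=\nabla\phi\cdot w$. By \eqref{ell}, both sides of \eqref{M} are continuous with respect to $f\in L^q(\Omega)$.
\end{proof}

From now on, \emph{solution} means a dissipative weak solution that conserves total momentum.

\subsection{Relative energy inequality}
A \emph{comparison state} is a tuple $(r_1,U_1,r_2,U_2,\tilde\phi)$ such that these functions and $\tE=\nabla\tilde\phi$ are Lipschitz on $[0,T]\times\bar\Omega$, the fields $U_j$ are tangent, and
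\[
\partial_tr_j+\nabla\cdot(r_jU_j)=0,\qquad C_0^{-1}\le r_j\le C_0,\qquad|U_j|+|\nabla U_j|+|\tE|\le C_0 .
\]
We call it \emph{compatible} if, in addition,
\[
-\delta\Delta\tilde\phi=r_1-r_2,\qquad\tE\text{ is tangent},\qquad|U_1-U_2|\le C_0\delta .
\]
In estimates for a general comparison state, constants depend only on $\Omega$, $T$, the pressures and $C_0$. We set $\psi=\phi-\tilde\phi$ and $D_j=\partial_t+U_j\cdot\nabla$, and define the relative energy
\begin{equation}\label{Psi}
\Psi=\io\sum_j\big(\tfrac12\mu_j\rho_j|u_j-U_j|^2+H_j(\rho_j|r_j)\big)+\tfrac\delta2|\nabla\psi|^2 .
\end{equation}
We have $\io\rho_j\lesssim1+\Psi$, and the energy inequality gives
\begin{equation}\label{trivial}
\Psi(t)\lesssim1+\Psi(0).
\end{equation}
For vector fields $W$ and $E$, put
\[
\mathcal K_WE=(W\cdot\nabla)E-(E\cdot\nabla)W+E\,\nabla\cdot W,\qquad L_WE=\partial_tE+\mathcal K_WE .
\]

\begin{lemma}\label{lemibp}
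Let $W$ be Lipschitz and tangent. For almost every $t$,
\begin{equation}\label{ibp1}
\io fW\cdot\nabla\psi=\delta\io S(\nabla\psi):\nabla W-\delta\io\mathcal K_W\tE\cdot\nabla\psi .
\end{equation}
If the comparison state is compatible, then also
\begin{align}
\io(f-r_1+r_2)W\cdot\nabla\psi&=\delta\io S(\nabla\psi):\nabla W,\label{ibp2}\\
\delta\io L_W\tE\cdot\nabla\psi&=\io\big(r_1(U_1-W)-r_2(U_2-W)\big)\cdot\nabla\psi .\label{ibp3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{M} and \eqref{W3}, the left side of \eqref{ibp1} equals
\[
\delta\io S(\nabla\phi):\nabla W-\nabla\phi\cdot\nabla(W\cdot\tE).
\]
Insert $\nabla\phi=\tE+\nabla\psi$. The terms free of $\psi$ add up to $-\frac12\nabla\cdot(W|\tE|^2)$, whose integral is zero. Since $\nabla\tE$ is symmetric, the terms linear in $\psi$ add up to $-\mathcal K_W\tE\cdot\nabla\psi$. This proves \eqref{ibp1}.

The field $\mathcal K_W\tE-W\,\nabla\cdot\tE$ is the row-wise divergence of the antisymmetric matrix $\tE\otimes W-W\otimes\tE$. If $\tE$ and $W$ are tangent, this field is therefore orthogonal to $\nabla\chi$ for every smooth $\chi$, and by density for every $\chi\in H^1(\Omega)$. Hence, for a compatible state,
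\[
\delta\io\mathcal K_W\tE\cdot\nabla\psi=\io(r_2-r_1)W\cdot\nabla\psi .
\]
This gives \eqref{ibp2}. The Poisson and continuity equations of the comparison state give $\delta\io\partial_t\tE\cdot\nabla\psi=\io(r_1U_1-r_2U_2)\cdot\nabla\psi$, and \eqref{ibp3} follows.
\end{proof}

We split the errors of the comparison state in the momentum equations as
\begin{equation}\label{err}
a_j:=\mu_jD_jU_j+\nabla\big(H_j'(r_j)+z_j\tilde\phi\big)=\nabla b_j+g_j,
\end{equation}
with $b_j$ Lipschitz, and measure them by
\[
\eta=\sum_j\sup_t\Big(\|b_j\|_2^2+\|D_jb_j\|_2^2+\mu_j^{-1}\|g_j\|_\infty^2\Big).
\]

\begin{proposition}\label{proprel}
There is $c_0>0$ with the following property. If $|b_j|\le c_0$ and $|D_jb_j|\le C_0$ for both species, and $\eta\le1$, then for $j=1,2$ and every $t$,
\begin{equation}\label{rel}
\Psi(t)\lesssim\Psi(0)+\eta+\int_0^t\Psi+\Big|\int_0^tJ_j\Big|,\qquad J_j=\io\big(\rho_j(U_1-U_2)-\delta L_{U_{3-j}}\tE\big)\cdot\nabla\psi .
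\end{equation}
If the comparison state is compatible, then
\begin{equation}\label{Jcomp}
J_j=\io(\rho_j-r_j)(U_1-U_2)\cdot\nabla\psi .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi_k=\frac12\mu_k|U_k|^2-H_k'(r_k)-z_k\tilde\phi$. By \eqref{W3},
\[
\Psi=\mathcal E+\sum_k\io\big(\rho_k\chi_k-\mu_k\rho_ku_k\cdot U_k+P_k(r_k)\big)+\tfrac\delta2\io|\tE|^2 .
\]
Use the energy inequality, \eqref{W1} with $\chi_k$, and \eqref{W2} with $U_k$. Use also the identities
\[
D_kH_k'(r_k)=-P_k'(r_k)\nabla\cdot U_k,\qquad\frac{d}{dt}\io P_k(r_k)=\io\big(P_k(r_k)-r_kP_k'(r_k)\big)\nabla\cdot U_k,
\]
and $\io f\partial_t\tilde\phi=\delta\io\nabla\phi\cdot\partial_t\tE$. The result is $\Psi(t)-\Psi(0)\le\int_0^t(\Sigma_1+\Sigma_2+\Sigma_3)$, where
\begin{align*}
\Sigma_1&=-\sum_k\io\mu_k\rho_k(u_k-U_k)\otimes(u_k-U_k):\nabla U_k+P_k(\rho_k|r_k)\nabla\cdot U_k,\\
\Sigma_2&=-\sum_k\io\rho_k(u_k-U_k)\cdot a_k,\\
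\Sigma_3&=\io\big(\rho_1U_1-\rho_2U_2-\delta\partial_t\tE\big)\cdot\nabla\psi .
\end{align*}
Clearly $|\Sigma_1|\lesssim\Psi$. Since $\rho_1U_1-\rho_2U_2=fU_{3-j}+\rho_j(U_1-U_2)$, formula \eqref{ibp1} gives $|\Sigma_3-J_j|\lesssim\Psi$.

The contribution of $g_k$ to $\Sigma_2$ is $\lesssim\Psi+\mu_k^{-1}\|g_k\|_\infty^2\io\rho_k\lesssim\Psi+\eta$. For the gradient part, the two continuity equations give
\[
\int_0^t\!\io\rho_k(u_k-U_k)\cdot\nabla b_k=\io(\rho_k-r_k)b_k\,\Big|_0^t-\int_0^t\!\io(\rho_k-r_k)D_kb_k .
\]
By \eqref{lin}, the absolute value of this is
\[
\lesssim\sqrt{\eta\Psi(t)}+c_0\Psi(t)+\Psi(0)+\eta+\int_0^t\Psi .
\]
For small $c_0$, Young's inequality lets us absorb the terms containing $\Psi(t)$. This proves \eqref{rel}. Formula \eqref{Jcomp} is \eqref{ibp3} with $W=U_{3-j}$.
\end{proof}

\section{Zero-electron-mass limit}\label{secZ}

We consider the limit \eqref{AE} with $\delta=1$. Let $(\bar\rho,\bar u,\bar n)$ solve \eqref{AE} and its boundary conditions, and put $\bar\phi=H_2'(\bar n)$. We call it a strong solution if $\bar\rho,\bar u,\bar n,\nabla\bar\phi$ are Lipschitz on $[0,T]\times\bar\Omega$ and the densities are bounded away from zero. Let $\bar v$ be any Lipschitz tangent field with $\partial_t\bar n+\nabla\cdot(\bar n\bar v)=0$, and let
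\[
\bar a=\partial_t\bar v+(\bar v\cdot\nabla)\bar v .
\]
We denote by $\Phi$ the relative energy \eqref{Psi} for the state $(\bar\rho,\bar u,\bar n,\bar v,\bar\phi)$. With the choice $\bar n\bar v=\bar\rho\bar u-\nabla\partial_t\bar\phi$, it is the functional of \cite{AT}.

\begin{theorem}\label{thmZ}
Assume that $\gamma\ge\gamma_Z$ or $\gamma^+\ge2-\frac1d$. Every solution of \eqref{BEP} satisfies the following estimates, with constants depending only on $\Omega$, $T$, the pressures and $(\bar\rho,\bar u,\bar n,\bar v)$.
\begin{enumerate}[(i)]
\item $\Phi^*\lesssim\Phi(0)+\eps$.
\item If $\bar a=\nabla\theta$ with $\theta$ Lipschitz, then $\Phi^*\lesssim\Phi(0)+\eps^2$.
\item If $\bar a\not\equiv0$, then $\Phi^*\gtrsim\eps^2$.
\item If $\bar a$ is not a spatial gradient, that is, if $\int_0^T\!\io\bar a\cdot\chi\ne0$ for some field $\chi\in C_c^\infty((0,T)\times\Omega)$ with $\nabla\cdot\chi=0$, then $\Phi^*\gtrsim\eps$.
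\end{enumerate}
\end{theorem}

\begin{remark}
For a smooth solution of \eqref{AE}, one can always choose $\bar v$ so that (ii) applies. Solve the Neumann problem $\nabla\cdot(\bar n\nabla\vartheta)=-\partial_t\bar n$, which is possible because $\io\bar n=\io\bar\rho$ is constant, and take $\bar v=\nabla\vartheta$. Then $\theta=\partial_t\vartheta+\frac12|\nabla\vartheta|^2$. If $\Phi(0)\lesssim\eps^2$, then $\io n|v-\bar v|^2\lesssim\eps$, so the electron velocity converges as well.
\end{remark}

In the next two subsections $\delta\in(0,1]$ is arbitrary, because the estimates will be used again in Section \ref{secQ}.

\subsection{Higher integrability relative to a comparison state}
Fix a comparison state, and let $K$ be the constant in \eqref{H}. Put $\rho_j^\sharp=\rho_j\mathbf 1_{\{\rho_j>K\}}$ and, for $t\in(0,T]$,
\begin{gather*}
\Psi^*(t)=\sup_{[0,t]}\Psi,\qquad R=\Psi^*(t)^{1/d},\qquad\Theta=\int_0^t\Psi+R\,\Psi^*(t),\\
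Y_j=\int_0^t\!\io\rho_j^\sharp|\nabla\psi|,\qquad Z_j=\int_0^t\!\io(\rho_j^\sharp)^{\gamma_j+1/d},\qquad Y=\min\{Y_1,Y_2\}.
\end{gather*}
By the definition of a weak solution, $Y_j$ is finite and continuous in $t$.

\begin{lemma}\label{lemloc}
If $R\le1$, then $Z_j\lesssim\Theta+R\,(\delta^{-1}\Theta+Y_j)$.
\end{lemma}

\begin{proof}
We may assume that $R>0$, and we use the rescaled time $s\in I$ of Lemma \ref{lemwall}. Let
\[
e=\tfrac12\mu_j\rho_j|u_j-U_j|^2+H_j(\rho_j|r_j).
\]
Then $|\A|\lesssim1+e$, and $e>1$ where $\rho_j>K$. Extend $e$ to $\R^{1+d}$ as follows. If $s\notin I$ lies within distance $R$ of an endpoint $s_0$, on the side of $s_0$, set $e(s,x)=e(s_0,x)$ for $x\in\Omega$. Set $e=0$ at all remaining points. Then
\[
\int e(s,x)\,dx\le R^d\quad\text{for all }s,\qquad\sqrt{\mu_j}\int_{\R^{1+d}}e\lesssim\Theta .
\]

Let $\mathcal U$ be the union of all open cubes, with sides parallel to the axes, on which the mean of $e$ exceeds $1$. It contains almost every point where $\rho_j>K$. The weak type inequality for the maximal function gives $\sqrt{\mu_j}\,|\mathcal U|\lesssim\Theta$.

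The mean of $e$ on a cube of side $\ell$ is at most $(R/\ell)^d$, so the cubes defining $\mathcal U$ have side less than $R$. If $Q\subset\mathcal U$ is a cube of side $\ell\ge R$, those defining cubes which meet $Q$ lie in $3Q$. The weak type inequality then gives $\ell^{d+1}\lesssim\int_{3Q}e\lesssim\ell R^d$. Thus every cube contained in $\mathcal U$ has side $\lesssim R$.

Take a Whitney decomposition of $\mathcal U$ into cubes $Q_i$ of side $\ell_i\lesssim R$; see \cite[Chapter VI]{Stein}. The cubes $Q_i^*=\frac98Q_i$ lie in $\mathcal U$ and have bounded overlap. A fixed dilate of $Q_i$ contains a point outside $\mathcal U$, so $\int_{4Q_i}e\lesssim\ell_i^{d+1}$. If $Q_i^*$ meets $\{s=s_0\}$ for an endpoint $s_0$ of $I$, the way $e$ was extended gives
\[
\int_{\{x:\,(s_0,x)\in Q_i^*\}}e(s_0,x)\,dx\le\frac1{\min\{\ell_i,R\}}\int_{4Q_i}e\lesssim\ell_i^d .
\]
Choose $0\le\zeta\le1$ supported in $Q_i^*$, equal to $1$ on $Q_i$, with $|\nabla_{s,x}\zeta|\lesssim\ell_i^{-1}$. Then $N\lesssim\ell_i^d$ in Lemma \ref{lemwall}. Hence, with integrals restricted to $I\times\Omega$,
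\[
\int_{Q_i}\rho_j^{1/d}P_j(\rho_j)\lesssim\ell_i^{d+1}+\ell_i\int_{Q_i^*}\rho_j|\nabla\phi| .
\]
Summing over $i$ and multiplying by $\sqrt{\mu_j}$, we obtain
\[
Z_j\lesssim\Theta+R\sqrt{\mu_j}\int_{\mathcal U}\rho_j|\nabla\phi| .
\]
Finally, $\rho_j|\nabla\phi|\lesssim1+e+|\nabla\psi|^2+\rho_j^\sharp|\nabla\psi|$. The integrals of these four terms over $\mathcal U\cap(I\times\Omega)$, multiplied by $\sqrt{\mu_j}$, are bounded by constant multiples of $\Theta$, $\Theta$, $\delta^{-1}\Theta$ and $Y_j$.
\end{proof}

\subsection{Bounds for the relative energy}
We work under one of two hypotheses, each of which comes with a number $\kappa\leq1$:
\begin{enumerate}[(A)]
\item $\gamma^+\ge2-\frac1d$, and $\kappa=1$;
\item $\gamma\ge\frac{2d-\alpha}{d+1}$ for some $\alpha\in[0,1]$, and $\kappa=\delta^{d\alpha/(1+\alpha)}$.
\end{enumerate}
The values $\alpha=1$ and $\alpha=\frac1{d-1}$ correspond to $\gamma\ge\gamma_Z$ and $\gamma\ge\gamma_Q$. In the latter case $\kappa=\delta$.

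\begin{lemma}\label{lemforce}
Assume (A) or (B), and let the comparison state be compatible. There is $c_1>0$ such that $\Psi^*(t)\le c_1\kappa$ implies $\delta Y\lesssim\Theta$.
\end{lemma}

\begin{proof}
Under (A), choose $j$ with $\gamma_j+\frac1d\ge2$. The Cauchy-Schwarz inequality and Lemma \ref{lemloc} give
\[
Y_j^2\lesssim Z_j\,\delta^{-1}\Theta\lesssim(\delta^{-1}\Theta+Y_j)\,\delta^{-1}\Theta,
\]
so $\delta Y_j\lesssim\Theta$.

Assume (B), and let $\gamma_0=\frac{2d-\alpha}{d+1}$. We have $q=(1-\tau)\gamma_0+\tau(\gamma_0+\frac1d)$ with $\tau=\frac{\alpha d}{d+1}$, and $\frac2q=1+\frac1d$. Since $K\ge1$ and $\gamma_j\ge\gamma_0$, H\"older's inequality and \eqref{H} give
\[
\|\rho_j^\sharp\|_q^2\lesssim\Psi^{1+\frac1d-\alpha}\Big(\io(\rho_j^\sharp)^{\gamma_j+1/d}\Big)^\alpha .
\]
By H\"older's inequality in time,
\begin{equation}\label{qnorm}
\int_0^t\|\rho_j^\sharp\|_q^2\lesssim R\,\Theta^{1-\alpha}Z_j^\alpha .
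\end{equation}
By compatibility, $\psi$ solves \eqref{W3} with source $(\rho_1-r_1)-(\rho_2-r_2)$. So \eqref{ell} and \eqref{H} yield
\[
\delta\|\nabla\psi\|_{q'}\lesssim\sqrt\Psi+\|\rho_1^\sharp\|_q+\|\rho_2^\sharp\|_q .
\]
Let $X=\Theta+\delta(Y_1+Y_2)$, which is finite. Lemma \ref{lemloc} gives $Z_j\lesssim(1+R/\delta)X$. Using $Y_j\le\int_0^t\|\rho_j^\sharp\|_q\|\nabla\psi\|_{q'}$ and \eqref{qnorm}, we find
\[
X\lesssim\Theta+\sum_j\int_0^t\|\rho_j^\sharp\|_q^2\lesssim\Theta+R(1+R/\delta)^\alpha X .
\]
If $R^d\le c_1\kappa$ with $c_1\le1$, then $R(1+R/\delta)^\alpha\le R+R^{1+\alpha}\delta^{-\alpha}\le2c_1^{1/d}$. For small $c_1$ we conclude that $X\lesssim\Theta$.
\end{proof}

\begin{proposition}\label{propstab}
Assume (A) or (B), and let a compatible comparison state satisfy the hypotheses of Proposition \ref{proprel}. There is $c>0$ such that $\Psi(0)+\eta\le c\kappa$ implies
\[
\Psi^*(T)\lesssim\Psi(0)+\eta .
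\]
\end{proposition}

\begin{proof}
Split the integral \eqref{Jcomp} according to whether $\rho_j\le K$ or $\rho_j>K$. Since $|U_1-U_2|\lesssim\delta$,
\[
|J_j|\lesssim\delta\sqrt\Psi\,\|\nabla\psi\|_2+\delta\io\rho_j^\sharp|\nabla\psi|\lesssim\Psi+\delta\io\rho_j^\sharp|\nabla\psi| .
\]
The function
\[
G(t)=\Psi(0)+\eta+\int_0^t\Psi+\delta Y(t)
\]
is continuous and non-decreasing, and \eqref{rel} gives $\Psi^*(t)\le C_1G(t)$. Let $0<c_2\le c_1$. As long as $C_1G(t)\le c_2\kappa$, Lemma \ref{lemforce} yields
\[
G(t)\lesssim\Psi(0)+\eta+\int_0^tG+c_2^{1/d}G(t),
\]
with a constant independent of $c_2$. Fix $c_2$ so small that the last term can be absorbed. Gronwall's inequality then gives $G(t)\le C_2(\Psi(0)+\eta)$. If $C_1(1+C_2)c<c_2$, the continuity of $G$ shows that $C_1G<c_2\kappa$ on all of $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{thmZ}}
Here $\delta=1$, so (A) or (B) holds with $\kappa=1$. The state $(\bar\rho,\bar u,\bar n,\bar v,\bar\phi)$ is compatible, with $a_1=0$ and $a_2=\eps\bar a$.

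For (i) take $b_2=0$ and $g_2=\eps\bar a$, so that $\eta\lesssim\eps$. For (ii) take $b_2=\eps\theta$ and $g_2=0$, so that $\eta\lesssim\eps^2$. If $\Phi(0)+\eps$ is small, Proposition \ref{propstab} gives both claims. Otherwise they follow from \eqref{trivial}.

For (iii) and (iv) we may assume that $\Phi^*\le c_1$. Then $Y(T)\lesssim\Phi^*$ by Lemma \ref{lemforce}. Fix a Lipschitz field $w$ with compact support in $(0,T)\times\Omega$. For the index $j$ with $Y_j(T)=Y(T)$,
\[
\Big|\int_0^T\!\io(\rho_j-r_j)\,w\cdot\nabla\psi\Big|\lesssim\Phi^* .
\]
By \eqref{ibp2}, the same bound holds for the other index.

The right side of \eqref{W2}, with $j=2$ and $t=T$, vanishes for the weak solution. Evaluated at $(\bar n,\bar v,\bar\phi)$, it equals $-\eps\int_0^T\!\io\bar n\bar a\cdot w$. Subtract the two expressions. By \eqref{lin} and the Cauchy-Schwarz inequality, the inertial terms differ by $O(\sqrt{\eps\Phi^*}+\Phi^*)$. The terms containing $P_2(n|\bar n)$ and $(n-\bar n)\nabla\psi$ are $O(\Phi^*)$. Hence
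\[
\eps\int_0^T\!\io\bar n\bar a\cdot w=\int_0^T\!\io\Big((n-\bar n)\big(P_2'(\bar n)\nabla\cdot w+\nabla\bar\phi\cdot w\big)+\bar nw\cdot\nabla\psi\Big)+O\big(\sqrt{\eps\Phi^*}+\Phi^*\big).
\]
The right side is $O(\sqrt{\Phi^*})$. If $\bar a\not\equiv0$, we can choose $w$ so that the integral on the left is not zero, and (iii) follows.

For (iv) take $w=\chi/\bar n$. Then $P_2'(\bar n)\nabla\cdot w=-\nabla\bar\phi\cdot w$ and $\io\bar nw\cdot\nabla\psi=0$, so the integral on the right vanishes. Thus $\eps\lesssim\sqrt{\eps\Phi^*}+\Phi^*$, which gives $\Phi^*\gtrsim\eps$. \qed

\section{Joint zero-electron-mass and quasi-neutral limits}\label{secQ}

A solution $(\bar\rho,\bar u)$ of \eqref{E} with $\bar u$ tangent is called strong if $\bar\rho,\nabla\bar\rho,\bar u$ are Lipschitz on $[0,T]\times\bar\Omega$ and $\bar\rho$ is bounded away from zero. As in \cite{AT}, we put $\bar\phi=H_2'(\bar\rho)$ and let $\Phi$ be the relative energy \eqref{Psi} for the state $(\bar\rho,\bar u,\bar\rho,\bar u,\bar\phi)$. Define
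\[
\omega=\begin{cases}\delta^2&\text{if }\nabla\bar\rho\cdot\nu=0\text{ on }[0,T]\times\partial\Omega,\\ \delta^{3/2}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thmQ}
Let $\gamma\ge1$, and let $(\bar\rho,\bar u)$ be a strong solution of \eqref{E}. In (ii) and (iii), assume also that $\bar\rho,\bar u$ are smooth on $[0,T]\times\bar\Omega$ and that $P_2\in C^\infty((0,\infty))$. Every solution of \eqref{BEP} satisfies the following estimates, with constants depending only on $\Omega$, $T$, the pressures and $(\bar\rho,\bar u)$.
\begin{enumerate}[(i)]
\item $\Phi^*\lesssim\Phi(0)+\eps^2+\delta$.
\item If $\gamma\ge\gamma_Q$ or $\gamma^+\ge2-\frac1d$, then $\Phi^*\lesssim\Phi(0)+\eps^2+\omega$.
\item If $\nabla\bar\rho\not\equiv0$, then $\Phi^*\gtrsim\eps^2+\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\Phi(0)\lesssim\eps^2+\omega$ can be met by data that satisfy the Poisson equation: take the initial values of the corrected state of Section \ref{seclayer}. Under this condition, (ii) gives
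\[
\|\nabla\phi-\nabla\bar\phi\|_2^2\lesssim\frac{\eps^2+\omega}\delta,\qquad\io n|v-\bar u|^2\lesssim\frac{\eps^2+\omega}\eps .
\]
So the electric field converges if $\eps^2/\delta\to0$, and the electron velocity converges if $\omega/\eps\to0$. Neither conclusion follows from a bound of order $\eps+\delta$.
\end{remark}

\begin{remark}
The case $\omega=\delta^{3/2}$ is the typical one. The normal component of \eqref{E} shows that $\nabla\bar\rho\cdot\nu\ne0$ wherever the second fundamental form of $\partial\Omega$ does not vanish in the direction of $\bar u$. A rigid rotation in a ball is an example.
\end{remark}

In the proof we write $D=\partial_t+\bar u\cdot\nabla$ and $\theta=-H_1'(\bar\rho)-H_2'(\bar\rho)$, so that $D\bar u=\nabla\theta$.

\subsection{The bound for all exponents}
By \eqref{trivial}, we may assume in (i) that $\eps$ is small. Apply Proposition \ref{proprel} to the state $(\bar\rho,\bar u,\bar\rho,\bar u,\bar\phi)$. Here $a_1=0$ and $a_2=\nabla(\eps\theta)$, so $\eta\lesssim\eps^2$. Since $U_1=U_2$,
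\[
|J_1|=\delta\Big|\io L_{\bar u}\nabla\bar\phi\cdot\nabla(\phi-\bar\phi)\Big|\lesssim\delta+\Phi .
\]
Gronwall's inequality gives (i). \qed

\subsection{The corrected state}\label{seclayer}
We prove (ii). If $\Phi(0)+\eps^2+\omega\ge c'\delta$ for a fixed $c'>0$, then (ii) follows from (i). We may therefore assume that
\begin{equation}\label{small}
\Phi(0)+\eps^2+\omega\le c'\delta,
\end{equation}
with $c'$ as small as we wish. In particular, $\eps$ and $\delta$ are small.

Let $m=\nabla\bar\phi\cdot\nabla\sigma$. Put $b=-m\,\sigma e^{-\sigma/\sqrt\delta}$ if $\omega=\delta^{3/2}$, and $b=0$ if $\omega=\delta^2$. Define
\[
\tilde\phi=\bar\phi+b,\qquad r_1=\bar\rho,\qquad U_1=\bar u,\qquad r_2=\bar\rho+\delta\Delta\tilde\phi,\qquad U_2=\bar u+V,\qquad V=-\frac\delta{r_2}L_{\bar u}\tE .
\]
On $\partial\Omega$ we have $\tE\cdot\nabla\sigma=0$, so $\tE$ is tangent. The Lie bracket of tangent fields is tangent, so $L_{\bar u}\tE$ and $U_2$ are tangent too. The Poisson equation holds by construction. Since $\nabla\cdot\mathcal K_{\bar u}\tE=\nabla\cdot(\bar u\,\Delta\tilde\phi)$, we have
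\[
\partial_tr_2+\nabla\cdot(r_2\bar u)=\delta\,\nabla\cdot L_{\bar u}\tE,
\]
which is the continuity equation for $(r_2,U_2)$.

To estimate the layer, let $\mathcal L$ be the class of functions
\[
p(t,x,y,\sqrt\delta)\,e^{-y},\qquad y=\sigma(x)/\sqrt\delta,
\]
where $p$ is a polynomial in $(y,\sqrt\delta)$ whose coefficients are smooth in $(t,x)$ and independent of $\delta$. Such a function is $O(1)$ in $L^\infty(\Omega)$ and $O(\delta^{1/4})$ in $L^2(\Omega)$, uniformly in $t$. The class is preserved by $\sqrt\delta\,\nabla$. It is also preserved by $D$, because $\bar u$ is tangent, so that $(\bar u\cdot\nabla\sigma)/\sigma$ is smooth and $Dy=y\,(\bar u\cdot\nabla\sigma)/\sigma$.

The functions $b$ and $\delta\Delta b$ belong to $\sqrt\delta\,\mathcal L$, and $\nabla b\in\mathcal L$. Moreover,
\[
L_{\bar u}\tE=D\tE-(\tE\cdot\nabla)\bar u+\tE\,\nabla\cdot\bar u
\]
is the sum of a fixed smooth field and a field in $\mathcal L$. Consequently, for $h=b$ and for $h=r_2-\bar\rho$,
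\begin{equation}\label{layer1}
|h|+|Dh|\lesssim\sqrt\delta,\qquad|\nabla h|\lesssim1,\qquad\|h\|_2+\|Dh\|_2\lesssim\sqrt\omega .
\end{equation}
In particular $r_2\ge\frac12\min\bar\rho$. Furthermore,
\begin{equation}\label{layer2}
\delta\|\nabla b\|_2^2\lesssim\omega,\qquad|V|+|DV|\lesssim\delta,\qquad|\nabla V|\lesssim\sqrt\delta .
\end{equation}
Thus we have a compatible comparison state, with $C_0$ independent of $\eps$ and $\delta$. By \eqref{H}, \eqref{layer1} and \eqref{layer2}, its relative energy $\Psi$ satisfies
\begin{equation}\label{equiv}
\Psi\lesssim\Phi+\omega,\qquad\Phi\lesssim\Psi+\omega .
\end{equation}

The decomposition \eqref{err} holds with $b_1=b$, $g_1=0$ and
\[
b_2=\eps\theta+H_2'(r_2)-H_2'(\bar\rho)-b,\qquad g_2=\eps\big(DV+(V\cdot\nabla)U_2\big).
\]
We have $D_2b_2=Db_2+V\cdot\nabla b_2$, with $|\nabla b_2|\lesssim1$, and
\[
D\big(H_2'(r_2)-H_2'(\bar\rho)\big)=H_2''(r_2)D(r_2-\bar\rho)+\big(H_2''(r_2)-H_2''(\bar\rho)\big)D\bar\rho .
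\]
So \eqref{layer1} and \eqref{layer2} give
\[
|b_j|+|D_jb_j|\lesssim\eps+\sqrt\delta,\qquad\|b_j\|_2+\|D_jb_j\|_2\lesssim\eps+\sqrt\omega,\qquad\eps^{-1}|g_2|^2\lesssim\eps\delta^2 .
\]
Hence $\eta\lesssim\eps^2+\omega$, and the hypotheses of Proposition \ref{proprel} hold.

Under the assumptions of (ii), either (A) holds, or (B) holds with $\alpha=\frac1{d-1}$. In both cases $\kappa\ge\delta$. By \eqref{small} and \eqref{equiv}, $\Psi(0)+\eta\lesssim c'\kappa$. For small $c'$, Proposition \ref{propstab} applies, and \eqref{equiv} gives (ii). \qed

\subsection{Lower bounds}
We prove (iii), and may assume that $\Phi^*\le1$. For Lipschitz $\chi$, equation \eqref{W3} reads
\[
\delta\io\nabla\bar\phi\cdot\nabla\chi=\io\big((\rho-\bar\rho)-(n-\bar\rho)\big)\chi-\delta\io\nabla(\phi-\bar\phi)\cdot\nabla\chi .
\]
By \eqref{lin}, at every time,
\begin{equation}\label{low}
\delta\Big|\io\nabla\bar\phi\cdot\nabla\chi\Big|\lesssim\big(\|\chi\|_2+\sqrt\delta\,\|\nabla\chi\|_2\big)\sqrt\Phi+\|\chi\|_\infty\Phi .
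\end{equation}
Taking $\chi=\bar\phi$ at a time when $\nabla\bar\rho\not\equiv0$ gives $\Phi^*\gtrsim\delta^2$.

Suppose next that $\nabla\bar\rho\cdot\nu\not\equiv0$ at some time. At that time take $\chi=m\,e^{-\sigma/\sqrt\delta}$, with $m=\nabla\bar\phi\cdot\nabla\sigma$ as before. As $\delta\to0$,
\[
\io\nabla\bar\phi\cdot\nabla\chi=-\delta^{-1/2}\io m^2e^{-\sigma/\sqrt\delta}+O(\sqrt\delta)\ \longrightarrow\ -\int_{\partial\Omega}m^2\ne0 .
\]
For small $\delta$, \eqref{low} therefore gives $\delta\lesssim\delta^{1/4}\sqrt\Phi+\Phi$, so $\Phi^*\gtrsim\delta^{3/2}$. For $\delta$ bounded below, this already follows from $\Phi^*\gtrsim\delta^2$. In both cases of the definition of $\omega$, we have shown that $\Phi^*\gtrsim\omega$.

Finally, $D\bar u=\nabla\theta\not\equiv0$, because $H_1''+H_2''>0$. Choose $w\in C_c^\infty((0,T)\times\Omega)$ with $\int_0^T\!\io\bar\rho\,D\bar u\cdot w\ne0$. Adding the two equations \eqref{W2} and using \eqref{M}, we get
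\[
\int_0^T\!\io\sum_j\Big(\mu_j\rho_j\big(u_j\cdot\partial_tw+u_j\otimes u_j:\nabla w\big)+P_j(\rho_j)\nabla\cdot w\Big)=\delta\int_0^T\!\io S(\nabla\phi):\nabla w .
\]
The right side is $O(\Phi^*+\delta)$. Replacing each $(\rho_j,u_j)$ by $(\bar\rho,\bar u)$ changes the left side by $O(\sqrt{\Phi^*})$. By \eqref{E}, the left side then becomes $-\eps\int_0^T\!\io\bar\rho\,D\bar u\cdot w$. Hence
\[
\eps\lesssim\sqrt{\Phi^*}+\delta\lesssim\sqrt{\Phi^*},
\]
which completes the proof of Theorem \ref{thmQ}. \qed

\end{document}
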